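\documentclass{article}
\usepackage{geometry, amsthm, amsmath, amssymb, mathrsfs, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\Pruf}{Pr\"{u}fer}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msJ}{\mathscr{J}}
\newcommand{\oD}{\overline{D}}

\title{Pr\"{u}fer domains of integer-valued polynomials\\ on arbitrary torsion-free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
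\maketitle

\begin{abstract}
\noindent Let $D$ be a domain with quotient field $K$, and let $A$ be any torsion-free $D$-algebra. We prove that $\Int_K(A)=\{f\in K[X]\mid f(A)\subseteq A\}$ is a \Pruf{} domain if and only if $A$ contains every power-bounded element of $K\otimes_D A$ and, for each nonzero $d\in D$, the ring $A/dA$ satisfies an identity $x^{2k}=x^k$. This removes the hypothesis of finite generation from a classification of Peruginelli and Werner. We also prove their conjecture that, when $\Int(D)$ is \Pruf{} and $A$ is a finitely generated module, $\Int_K(A)$ is \Pruf{} as soon as it is integrally closed. For finitely generated $A$ we determine the integral closure of $\Int_K(A)$ over every integrally closed domain. When $\Int(D)$ is \Pruf{}, we show that a noncommutative finitely generated $A$ with $\Int_K(A)$ \Pruf{} exists exactly when the Jacobson radical of $D$ is nonzero and finitely generated.
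\end{abstract}

{\small \noindent Keywords: integer-valued polynomial, \Pruf{} domain, algebra, integral closure, almost Dedekind domain, division ring.

\noindent MSC Primary 13F20, 13F05, 13B22, 16H10.}

\section{Introduction}

Let $D$ be an integral domain that is not a field, and let $K$ be its quotient field. Let $A$ be a nonzero torsion-free $D$-algebra, associative and unital but possibly noncommutative. We regard $K$ and $A$ as subrings of $B=K\otimes_D A$. For $S\subseteq A$ we put
$$\Int_K(S,A)=\{f\in K[X]\mid f(S)\subseteq A\},$$
and we write $\Int_K(A)=\Int_K(A,A)$ and $\Int(D)=\Int_K(D)$. The set of elements of $B$ that are integral over $D$ is denoted by $A'$, and $\Int_K(A,A')=\{f\in K[X]\mid f(A)\subseteq A'\}$. Unless we say so, we do not assume that $D$ is integrally closed, that $A\cap K=D$, or that $A$ is finitely generated.

The question of when these rings are \Pruf{} domains was first studied for $A=D$. Chabert \cite{Chabert87} showed that $D$ must then be almost Dedekind with finite residue fields, and Loper found the exact condition. We state it in the terminology of \cite{PW26}.

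\begin{Def}
Let $D$ be an almost Dedekind domain with finite residue fields. Let $D_0\subseteq D$ be $\Z$ in characteristic $0$, and a polynomial ring in one variable over the prime field otherwise. We call $D$ an \emph{ADDB-domain} if, above each nonzero prime of $D_0$, the primes of $D$ have bounded ramification indices and bounded residue field degrees.
\end{Def}

\begin{Thm}[{\cite[Theorem 2.5]{Loper}}]\label{thm: loper}
$\Int(D)$ is \Pruf{} if and only if $D$ is an ADDB-domain.
\end{Thm}

Loper and Werner \cite{LW} proved that $\Int_\Q(A)$ is \Pruf{} for the ring of integers $A$ of a number field, and some rings of integers of infinite degree are treated in \cite{PW25}. The corresponding question for algebras is \cite[Problem 28]{CFFG}. Peruginelli and Werner answered it for finitely generated algebras, and Chabert \cite{Chabert26} has since considered group rings. Their result includes the following. We write $\msJ(R)$ for the Jacobson radical of a ring $R$.

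\begin{Thm}[{\cite[Theorem 1.7]{PW26}}]\label{thm: PW}
Let $D$ be an ADDB-domain, and let $A$ be finitely generated as a $D$-module. Then $\Int_K(A)$ is \Pruf{} if and only if $A=A'$. In that case $B$ is a finite product of division rings, and $A$ is commutative if $\msJ(D)=\{0\}$.
\end{Thm}

Our main theorem gives a classification with no hypothesis on $D$ or $A$. It uses the following notions.

\begin{Def}\mbox{}
\begin{itemize}
\item A ring $T$ \emph{has period} $k\geq 1$ if $x^{2k}=x^k$ for all $x\in T$. (We do not ask that $k$ be minimal.) The algebra $A$ is \emph{residually bounded} if $A/dA$ has a period for every nonzero $d\in D$.
\item An element $b\in B$ is \emph{power-bounded} if there is a nonzero $d\in D$ with $db^j\in A$ for all $j\geq 1$. The set of these elements is $A^\circ$. It contains both $A$ and $A'$.
\item A \emph{local division ring} is a division ring that is complete under a discrete valuation with finite residue field.
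\end{itemize}
\end{Def}

\begin{Thm}\label{thm: main}
Let $D$ be a domain that is not a field, and let $A$ be a torsion-free $D$-algebra. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Int_K(A)$ is \Pruf{}.
\item $A$ is residually bounded and $A=A^\circ$.
\item $A$ is residually bounded and $\Int_K(A)$ is completely integrally closed.
\item There is a family of ring homomorphisms $\phi_i\colon B\to\Delta_i$ into local division rings $\Delta_i$, with valuation rings $\mcO_i$, such that $A=\bigcap_i\phi_i^{-1}(\mcO_i)$ and, for each nonzero $d\in D$, the cardinalities $|\mcO_i/\phi_i(d)\mcO_i|$ have a finite bound independent of $i$.
\end{enumerate}
\end{Thm}

The proof uses neither Theorem \ref{thm: loper} nor Theorem \ref{thm: PW}. In this generality, integral closedness cannot replace the closure condition in (ii) or in (iii); see Example \ref{ex: sharp}.

For finitely generated algebras over an ADDB-domain, Peruginelli and Werner conjectured that integral closedness of $\Int_K(A)$ does suffice \cite[Conjecture 1.8]{PW26}. They proved this when $\Int_K(A)_P=\Int_K(A_P)$ for all primes $P$, which covers Dedekind domains \cite[Theorem 1.9]{PW26}. We prove the conjecture for a larger class of algebras and for all subsets. The conjecture is the implication (ii) $\Rightarrow$ (i) below, for $S=A$ and $A$ finitely generated.

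\begin{Thm}\label{thm: conjecture}
Let $D$ be an ADDB-domain. Assume that the elements of $B$ are algebraic of bounded degree over $K$, as is the case when $\dim_K B$ is finite. For any subset $S\subseteq A$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Int_K(S,A)$ is \Pruf{}.
\item $\Int_K(S,A)$ is integrally closed.
\item For each $a\in S$, the ring $A\cap K[a]$ is integrally closed in $K[a]$.
\end{enumerate}
If $S=A$ and $A$ is integral over $D$, then these conditions are also equivalent to $A=A'$.
\end{Thm}

For finitely generated $A$, the integral closure of $\Int_K(A)$ was identified in \cite{PW14} when $D$ is integrally closed with finite residue rings. Section 5 of that paper asks whether the residue rings need to be finite, and \cite{PW26} records the question as open for ADDB-domains. They need not be.

\begin{Thm}\label{thm: closure}
Let $D$ be integrally closed. Assume that each element of $A$ is a root of a monic polynomial over $D$ of degree at most $n$, for some fixed $n$; this holds if $A$ is finitely generated as a $D$-module. Then $\Int_K(A,A')$ is the integral closure of $\Int_K(A)$. Moreover, each $f\in\Int_K(A,A')$ satisfies $f^{2k}-f^k\in\Int_K(A)$ for some $k\geq1$.
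\end{Thm}

Our last result finds the exact hypothesis for the commutativity statement in Theorem \ref{thm: PW}. By an \emph{order} in a finite-dimensional $K$-algebra we mean a $D$-subalgebra that spans it over $K$ and is finitely generated as a $D$-module.

\begin{Thm}\label{thm: orders}
Let $D$ be an ADDB-domain.
\begin{enumerate}[(1)]
\item A finite-dimensional $K$-algebra contains an order $A$ with $\Int_K(A)$ \Pruf{} if and only if it is a product of division rings $\Gamma$, each of which satisfies the three conditions below. Here $F$ is the center of $\Gamma$, $Z$ is the integral closure of $D$ in $F$, and $\widehat F_Q$ is the $Q$-adic completion of $F$.
\begin{enumerate}[(a)]
\item $Z$ is a finitely generated $D$-module.
\item $\widehat F_Q\otimes_F\Gamma$ is a division ring for every maximal ideal $Q$ of $Z$.
\item If $\Gamma\neq F$, then the ideal $\msJ(Z)$ is nonzero and finitely generated.
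\end{enumerate}
\item There is a noncommutative order $A$, in some finite-dimensional $K$-algebra, with $\Int_K(A)$ \Pruf{} if and only if $\msJ(D)$ is nonzero and finitely generated.
\end{enumerate}
\end{Thm}

Section \ref{sec: necessary} proves that condition (ii) of Theorem \ref{thm: main} is necessary, and Section \ref{sec: sufficient} completes the proof of that theorem. The main point there is Lemma \ref{lem: gap}, which replaces the condition $A=A^\circ$ by one that survives localization and completion. Theorems \ref{thm: conjecture} and \ref{thm: closure} are proved in Section \ref{sec: bounded}, and Theorem \ref{thm: orders} in Section \ref{sec: orders}. Section \ref{sec: examples} contains examples.

\section{Necessary conditions}\label{sec: necessary}

We start with some elementary facts about periods. A polynomial \emph{kills} a ring if it vanishes at each of its elements.

\begin{Lem}\label{lem: period}\mbox{}
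\begin{enumerate}[(1)]
\item A ring with at most $N$ elements has period $N!$.
\item Let $\psi\in\Z[X]$ be monic and nonconstant, and let $n\geq1$. There is an integer $k\geq 1$, depending only on $\psi$ and $n$, with the following property. If $\psi$ kills a commutative ring $C$, and an element $x$ of a $C$-algebra is a root of a monic polynomial over $C$ of degree at most $n$, then $x^{2k}=x^k$. In particular, every ring killed by $\psi$ has a period.
\item Let $\mcO$ be the valuation ring of a discrete valuation on a division ring, with commutative residue field. If $I$ is an ideal and $\mcO/I$ has period $k$, then $|\mcO/I|\leq(k+1)^k$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Each $x$ satisfies $x^{i+j}=x^i$ for some $1\leq i,j\leq N$, so $x^{N!}$ is idempotent.

(2) Choose a positive integer $m$ that is a value of $\psi$ on $\Z$. Then $mC=0$. The subring generated by $x$ and the coefficients of its equation is additively generated by at most $n(\deg\psi)^n$ monomials. Its cardinality is therefore bounded in terms of $\psi$ and $n$, and (1) applies. For the last assertion, take for $C$ the prime subring and put $n=\deg\psi$.

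(3) We may assume that $I$ is proper. The residue field is killed by $X^{k+1}-X$, so it has at most $k+1$ elements. A uniformizer $\Pi$ satisfies $\Pi^k(1-\Pi^k)\in I$, so $\Pi^k\in I$.
\end{proof}

If $A/dA$ has period $k$ and $R=\Int_K(S,A)$, then $(f^{2k}-f^k)/d\in R$ for every $f\in R$. Hence
\begin{equation}\label{eq: inherit}
\text{every period of $A/dA$ is a period of $R/dR$.}
\end{equation}

The next lemma is a form of the classical Vandermonde argument \cite[Section I.3]{CC}. Related uses of identities modulo an ideal, to decide when $\Int_K(A)\neq D[X]$, are found in \cite{Rush, PW17}. For $N\geq1$, define the monic polynomial
$$\psi_N=\prod_{0\leq i<j\leq N}(X^j-X^i)\in\Z[X].$$

\begin{Lem}\label{lem: vandermonde}
If $f\in\Int_K(A)$ has degree at most $N$, then $c\psi_N\in\Int_K(A)$ for each coefficient $c$ of $f$.
\end{Lem}
\begin{proof}
Write $f=\sum_{j=0}^N c_jX^j$. For $0\leq i\leq N$, the polynomial $f(X^i)=\sum_j c_jX^{ij}$ lies in $\Int_K(A)$. The matrix $(X^{ij})_{0\leq i,j\leq N}$ has determinant $\psi_N$. Multiplying by its adjugate gives the result.
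\end{proof}

\begin{Prop}\label{prop: necessary}
If $\Int_K(A)$ is \Pruf{}, then $A$ is residually bounded and $A=A^\circ$.
\end{Prop}
\begin{proof}
Let $R=\Int_K(A)$, and let
$$E=\{c\in K\mid c\psi\in R\text{ for some monic nonconstant }\psi\in\Z[X]\}.$$
If $c_1\psi$ and $c_2\psi'$ lie in $R$, then so do $(c_1+c_2)\psi\psi'$ and $c_1c_2\psi\psi'$. Thus $E$ is a ring containing $D$. By Lemma \ref{lem: vandermonde}, $E[X]$ is an overring of $R$, so it is \Pruf{}. This forces $E$ to be a field, so $E=K$. For each nonzero $d\in D$ we then have $1/d\in E$, which says that some monic nonconstant $\psi\in\Z[X]$ kills $A/dA$. By Lemma \ref{lem: period}(2), $A$ is residually bounded.

Now let $b\in A^\circ$. Write $b=a/c$ with $a\in A$ and $c\in D$, and choose a nonzero $d\in D$ with $db^j\in A$ for all $j\geq 1$. The overring $R_a=\Int_K(\{a\},A)$ of $R$ is \Pruf{}, and $y=X/c$ satisfies $dy^j\in R_a$ for all $j\geq 1$. By \eqref{eq: inherit}, $R_a/dR_a$ has a period $k$.

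Let $W$ be the localization of $R_a$ at a maximal ideal $\mfM$. For $f\in\mfM$ we have $f^k(1-f^k)\in dR_a$, so the $k$th power of every nonunit of $W$ lies in $dW$. Suppose that $y\notin W$. As $W$ is a valuation domain, $y^{-1}$ is a nonunit of $W$, and then $y=y^{-k}y^{k+1}\in dy^{k+1}W\subseteq W$, a contradiction. So $y$ lies in every such $W$, hence in $R_a$. That is, $b\in A$.
\end{proof}

\section{Sufficient conditions}\label{sec: sufficient}

\subsection{A criterion for subrings of $K[X]$}

If $b\in B$ and $b^n\in A$ for some $n\geq1$, then $b$ is power-bounded: a common denominator of $b,\ldots,b^{n-1}$ serves for all powers of $b$. Therefore
\begin{equation}\label{eq: root}
\text{if $A=A^\circ$, $b\in B$ and $b^n\in A$ for some $n\geq 1$, then $b\in A$.}
\end{equation}
In the presence of a period, power-boundedness can be tested on a single power.

\begin{Lem}\label{lem: gap}
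Assume that $A=A^\circ$, that $d\in D$ is nonzero, and that $A/dA$ has period $k$. If $b\in B$ and $db^{2k}\in A$, then $b\in A$.
\end{Lem}
\begin{proof}
Suppose that $db^{n+1}\in A$ for some $n\geq 2k-1$, and put $x=db^n$. Then $x^{n+1}=d(db^{n+1})^n\in dA$. By \eqref{eq: root}, $x\in A$. Modulo $dA$, the element $x^k$ is both nilpotent and idempotent, so $x^k\in dA$. In other words, $d^{k-1}b^{nk}\in A$. It follows that
$$(db^{n+2})^{nk}=d^{\,n-2k+2}\,(d^{k-1}b^{nk})^{n+2}\in A,$$
and $db^{n+2}\in A$ by \eqref{eq: root}. By induction, $db^j\in A$ for all $j\geq2k$. Hence $b\in A^\circ=A$.
\end{proof}

The next lemma produces valuation rings. The idea of finding a unit of the form $d^tb^n$ comes from \cite[Section 2]{LW} and \cite[Section 4.1]{PW26}, where a family of valuations with bounded ramification is given in advance. Here no valuation is given, and the ring may be noncommutative.

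\begin{Lem}\label{lem: local}
Let $T$ be a local ring with maximal ideal $\mfn$, let $d\in T$ be a central non-zero-divisor, and let $k\geq1$. Assume that
\begin{enumerate}[(a)]
\item $x^k\in dT$ for all $x\in\mfn$, and
\item if $b\in T[1/d]$ and $db^{2k}\in T$, then $b\in T$.
\end{enumerate}
Then the following hold for $b\in T[1/d]$.
\begin{enumerate}[(1)]
\item If there is an $r\geq0$ with $d^rb^j\in T$ for all $j\geq1$, then $b\in T$. In particular, $b\in T$ whenever $b^n\in T$ for some $n\geq 1$.
\item If $b\notin T$, then $b$ is invertible in $T[1/d]$ and $b^{-1}\in T$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $r\geq1$, then $2k(r-1)+1\geq r$, so $d(d^{r-1}b^j)^{2k}\in T$ for all $j$. By (b), we may replace $r$ by $r-1$. Repeating this, we reach $r=0$.

(2) Let $\sigma$ be the infimum of the ratios $t/n$, taken over the integers $t\geq0$ and $n\geq1$ with $d^tb^n\in T$. We claim that $d^tb^n\in T$ whenever $t/n>\sigma$. Indeed, choose $t'/n'<t/n$ with $d^{t'}b^{n'}\in T$. Then $(d^tb^n)^{n'}=d^{tn'-t'n}(d^{t'}b^{n'})^n\in T$, and (1) applies.

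Choose integers $t\geq0$ and $n\geq1$ with
$$0\leq t-n\sigma<1/k.$$
This is clearly possible if $\sigma$ is rational; otherwise it follows from the density of the multiples of $\sigma$ modulo $1$. Put $x=d^tb^n$. Since $(2kt+1)/(2kn)>\sigma$, we have $dx^{2k}\in T$, so $x\in T$ by (b). Since $b\notin T$, part (1) shows that $t\geq1$. If $x\in\mfn$, then (a) gives $d^{kt-1}b^{kn}\in T$. Thus $kt-1\geq kn\sigma$, contrary to the choice of $t$ and $n$. So $x$ is a unit of $T$. It follows that $b$ is invertible and that $(b^{-1})^n=d^tx^{-1}\in T$. By (1), $b^{-1}\in T$.
\end{proof}

A ring $R$ between $D[X]$ and $K[X]$ is a torsion-free $D$-algebra with $K\otimes_DR=K[X]$, so our definitions apply to it.

\begin{Prop}\label{prop: criterion}
Let $D[X]\subseteq R\subseteq K[X]$ be a ring. If $R$ is residually bounded and $R=R^\circ$, then $R$ is \Pruf{}.
\end{Prop}
\begin{proof}
Let $\mfM$ be a maximal ideal of $R$, and put $T=R_\mfM$. If $\mfM\cap D=\{0\}$, then $T$ is a local overring of $K[X]$, hence a valuation domain. Otherwise, choose a nonzero $d\in\mfM\cap D$ and a period $k$ of $R/dR$.

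Hypothesis (a) of Lemma \ref{lem: local} holds because $f^k(1-f^k)\in dR$ for $f\in\mfM$. For (b), let $b\in T[1/d]$ satisfy $db^{2k}\in T$. Choose $s\in R\setminus\mfM$ with $sb\in K[X]$ and $sdb^{2k}\in R$. Then $d(sb)^{2k}\in R$, so $sb\in R$ by Lemma \ref{lem: gap}. Thus $b\in T$.

If $c\in D$ is nonzero and $m$ is a period of $R/cR$, then $d^m(1-d^m)\in cR$, so $c$ is invertible in $T[1/d]$. Hence $T[1/d]$ contains $K[X]$. If $x$ is a nonunit of $T[1/d]$, then Lemma \ref{lem: local}(2) gives $x/d^j\in T$ for all $j$. So the nonunits of $T[1/d]$ all lie in the ideal $\bigcap_j d^jT$, which is proper. Thus $T[1/d]$ is a local overring of $K[X]$, and so it is a valuation domain. Given a nonzero $h\in K(X)$, one of $h$ and $h^{-1}$ therefore lies in $T[1/d]$. By Lemma \ref{lem: local}(2), one of them lies in $T$.
\end{proof}

\subsection{Maps to local division rings}

We now build the homomorphisms in Theorem \ref{thm: main}(iv). For a representation theorem of a similar kind, for commutative rings and the field $\Q_p$, see Leite and Prestel \cite{LP}. The use of square-zero elements in the first lemma is modeled on \cite[Lemma 3.5]{PW26}.

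\begin{Lem}\label{lem: central}
Assume that $A$ is residually bounded and $A=A^\circ$. For each nonzero $c\in D$, every idempotent of $A/cA$ is central.
\end{Lem}
\begin{proof}
Let $e\in A$ be idempotent modulo $cA$. Replacing $e$ by a power, we may assume that it is idempotent modulo $c^2A$. For $a\in A$, the squares of $ea(1-e)$ and $(1-e)ae$ lie in $c^2A$. By \eqref{eq: root}, both elements lie in $cA$, and so does their difference $ea-ae$.
\end{proof}

\begin{Prop}\label{prop: maps}
Assume that $A$ is residually bounded and $A=A^\circ$. Let $\mfm$ be a maximal two-sided ideal of $A$ containing a nonzero $d\in D$. There is a ring homomorphism $\phi\colon B\to\Delta$ into a local division ring, with valuation ring $\mcO$, such that
\begin{enumerate}[(1)]
\item $\phi(A)$ is a dense subring of $\mcO$, and the maximal ideal of $\mcO$ contracts to $\mfm$ in $A$;
\item for $a\in A$, we have $\phi(a)\in\phi(d)\mcO$ if and only if $sa\in dA$ for some $s\in A\setminus\mfm$.
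\end{enumerate}
\end{Prop}
\begin{proof}
Let $k$ be a period of $A/dA$.

\emph{The residue ring.} By Lemma \ref{lem: central}, each $k$th power in the simple ring $A/\mfm$ is a central idempotent, hence $0$ or $1$. If $x^k=0$, then no $xy$ is a unit, so the right ideal generated by $x$ is nil. Then $x$ lies in the Jacobson radical of $A/\mfm$, which is zero. So $A/\mfm$ is a division ring killed by $X^{k+1}-X$. It is commutative by Jacobson's theorem \cite[\S12]{Lam}, and thus it is a finite field.

\emph{The ring $\mcO$.} For $j\geq1$, let
$$I_j=\{a\in A\mid sa\in d^jA\text{ for some }s\in A\setminus\mfm\}.$$
Replacing $s$ by a power, we may take it to be a central idempotent modulo any prescribed power of $d$. It follows that the $I_j$ form a descending chain of two-sided ideals, with $d^jA\subseteq I_j\subseteq\mfm$. For $i,j\geq1$ the sequence
$$0\longrightarrow A/I_i\xrightarrow{\ d^j\ }A/I_{i+j}\longrightarrow A/I_j\longrightarrow0$$
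is exact. Injectivity holds because $A$ is torsion-free. For exactness in the middle, let $a\in I_j$, and choose $s\notin\mfm$, idempotent modulo $d^{i+j}A$, with $sa\in d^jA$. Then $a-sa\in I_{i+j}$.

Put $\mcO=\varprojlim A/I_j$. Taking the limit over $i$ shows that $d$ is a non-zero-divisor of $\mcO$ and that $\mcO/d^j\mcO=A/I_j$. In particular, $\mcO$ is separated and complete in the $d$-adic topology, and the image of $A$ is dense.

\emph{The hypotheses of Lemma \ref{lem: local}.} If $m$ is a period of $A/d^jA$ and $a\in A$, then $a^m(1-a^m)\in d^jA$. Hence $a^m\in I_j$ if $a\in\mfm$, and $1-a^m\in I_j$ if $a\notin\mfm$. So $\mcO$ is local with residue field $A/\mfm$, and taking $j=1$ and $m=k$ gives (a).

For (b), let $x\in\mcO$ and $j\geq 1$ satisfy $dx^{2k}\in d^{2kj}\mcO$. We must show that $x\in d^j\mcO$. Choose $a\in A$ with the same image as $x$ in $A/I_{2kj}$. There is an $s\notin\mfm$, central modulo $d^{2kj}A$, with $sda^{2k}\in d^{2kj}A$. Then $d(sa/d^j)^{2k}\in A$, so $sa\in d^jA$ by Lemma \ref{lem: gap}. Thus $a\in I_j$ and $x\in d^j\mcO$.

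\emph{The valuation.} Put $\Delta=\mcO[1/d]$. If $x\in\Delta$ is nonzero, then $x/d^j\notin\mcO$ for some $j$. By Lemma \ref{lem: local}(2), $\Delta$ is therefore a division ring, and $\mcO$ contains $x$ or $x^{-1}$ for each nonzero $x$. If $x\in\mcO$ and $u\in\Delta^\times$, then the powers $ux^ju^{-1}$ all lie in $d^{-r}\mcO$ for a single $r$. So $uxu^{-1}\in\mcO$ by Lemma \ref{lem: local}(1). Hence $\mcO$ is the ring of a valuation $v$ on $\Delta$. Every positive value $\gamma$ satisfies $k\gamma\geq v(d)>0$, and every value is less than some multiple of $v(d)$. The value group is thus Archimedean, and by H\"older's theorem it embeds in $\mathbb{R}$. Its positive elements are bounded away from $0$, so it is cyclic. The topology of $v$ is the $d$-adic one, so $\Delta$ is a local division ring.

Finally, let $c\in D$ be nonzero, and let $m$ be a period of $A/cA$. Then $d^m(1-d^m)\in cA$, so the image of $c$ in $\Delta$ is nonzero. The map $A\to\mcO$ therefore extends to $\phi\colon B\to\Delta$. Properties (1) and (2) hold by construction.
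\end{proof}

\subsection{The proof of Theorem \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $R=\Int_K(A)$.

(i) $\Rightarrow$ (ii) This is Proposition \ref{prop: necessary}.

(ii) $\Rightarrow$ (iv) Take the maps $\phi$ of Proposition \ref{prop: maps} for all pairs $(d,\mfm)$. Let $c\in D$ be nonzero, and let $m$ be a period of $A/cA$. By density, each $\mcO/\phi(c)\mcO$ is a quotient of $A/cA$. It has at most $(m+1)^m$ elements by Lemma \ref{lem: period}(3).

Now let $b=a/d\in B\setminus A$, with $a\in A$ and $d\in D$, and let $\bar a\neq0$ be the class of $a$ in $A/dA$. The idempotents $e$ of $A/dA$ with $e\bar a=0$ are central, so the ideal they generate annihilates $\bar a$ and is proper. Choose a maximal ideal $\mfm\supseteq dA$ whose image contains them. If $sa\in dA$, then the class of a power of $s$ is one of these idempotents, so $s\in\mfm$. By Proposition \ref{prop: maps}(2), the map attached to $(d,\mfm)$ satisfies $\phi(b)\notin\mcO$. Hence $A=\bigcap\phi^{-1}(\mcO)$.

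(iv) $\Rightarrow$ (iii) If $|\mcO_i/\phi_i(d)\mcO_i|\leq N$ for all $i$, then $A/dA$ has period $N!$ by Lemma \ref{lem: period}(1). So $A$ is residually bounded.

Let $h\in K(X)$ and a nonzero $g\in R$ satisfy $gh^j\in R$ for all $j\geq 1$. Since $K[X]$ is completely integrally closed, $h\in K[X]$. Suppose that $h(a)\notin A$ for some $a\in A$, and choose $i$ with $\phi_i(h(a))\notin\mcO_i$. Let $c_0\in D$ be nonzero with $c_0h\in D[X]$. For $c\in c_0D$ we have $h(a+c)-h(a)\in A$, so $\phi_i(h(a+c))$ has negative value. As $\phi_i(g(a+c))\,\phi_i(h(a+c))^j\in\mcO_i$ for all $j$, we get $\phi_i(g(a+c))=0$. The set $c_0D$ is infinite and $\phi_i$ is injective on $K$. So $g$ has infinitely many roots in the commutative domain $\phi_i(K[a])$, a contradiction. Thus $h\in R$.

(iii) $\Rightarrow$ (i) By \eqref{eq: inherit}, $R$ is residually bounded. Since $R$ is completely integrally closed, $R=R^\circ$. Apply Proposition \ref{prop: criterion}.
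\end{proof}

\section{Algebras of bounded degree}\label{sec: bounded}

In both proofs of this section we show that a polynomial $f$ is integral over $\Int_K(A)$ by composing it with one monic polynomial that works for all $a\in A$. This strategy is that of \cite{LW,PW14}, where the monic polynomial comes from the finiteness of the residue rings of $D$. We use periods in place of finiteness.

\begin{Lem}\label{lem: uniform}
Let $D$ be an ADDB-domain, let $d\in D$ be nonzero, and let $n\geq1$. There is a $k\geq 1$ such that $b^{2k}-b^k\in dD[b]$ for every $b\in B$ that is algebraic of degree at most $n$ over $K$.
\end{Lem}
\begin{proof}
By Theorem \ref{thm: loper} and Proposition \ref{prop: necessary}, $D/dD$ has a period. By Lemma \ref{lem: period}(3), there is an $N$ with $|D_P/dD_P|\leq N$ for all maximal ideals $P$. Fix $P$, let $\pi$ be a uniformizer of $D_P$, and put $C=D_P[b]$. The element $b$ is a root of a polynomial over $D_P$, of degree at most $n$, that is nonzero modulo $\pi$. Hence $|C/\pi C|\leq|D/P|^n$. Each $\pi^iC/\pi^{i+1}C$ is a quotient of $C/\pi C$, so $|C/dC|\leq|D_P/dD_P|^n\leq N^n$. With $k=(N^n)!$, we get $b^{2k}-b^k\in dD_P[b]$ for every $P$, and the lemma follows.
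\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: conjecture}]
Let $R=\Int_K(S,A)$. The ring $R_a=\Int_K(\{a\},A)$ is the preimage of $A\cap K[a]$ under the surjection $K[X]\to K[a]$. So $R_a$ is integrally closed if and only if $A\cap K[a]$ is integrally closed in $K[a]$. Since $R=\bigcap_{a\in S}R_a$ and overrings of \Pruf{} domains are integrally closed, this gives (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii).

Assume (ii). By Lemma \ref{lem: uniform}, $A$ is residually bounded, and by \eqref{eq: inherit} so is $R$. Let $f\in R^\circ$, and choose a nonzero $d\in D$ with $df^j\in R$ for all $j\geq 1$. Take $k$ as in Lemma \ref{lem: uniform}, where $n$ bounds the degrees of the elements of $B$. For $a\in S$ and $b=f(a)$, we have
$$b^{2k}-b^k\in dD[b]\subseteq A.$$
Thus $f^{2k}-f^k\in R$, and so $f\in R$ by (ii). Hence $R=R^\circ$, and $R$ is \Pruf{} by Proposition \ref{prop: criterion}.

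Finally, let $A$ be integral over $D$. If $b\in A^\circ$, then Lemma \ref{lem: uniform} gives $b^{2k}-b^k\in A$ for some $k$, so $b$ is integral over $D$. Therefore $A^\circ=A'$, and the last assertion follows from Theorem \ref{thm: main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: closure}]
If $f\in K(X)$ is integral over $\Int_K(A)$, then $f\in K[X]$. For each $a\in A$, the value $f(a)$ is integral over the commutative ring $A\cap K[a]$, hence over $D$. So $f\in\Int_K(A,A')$.

Conversely, let $f\in\Int_K(A,A')$. Since $D$ is integrally closed, $f\in\Int(D)$. Choose $N\geq1$ with $\deg f\leq N$, and let
$$I=\{c\in D\mid cf\in D[X]\}.$$
Lemma \ref{lem: vandermonde}, applied to the algebra $D$, shows that $\psi_N(D)\subseteq I$. Hence $\psi_N^n$ kills $D/I^n$. Let $k$ be the integer that Lemma \ref{lem: period}(2) attaches to $\psi_N^n$ and $n$.

Let $a\in A$ and $b=f(a)$. The minimal polynomial of $b$ over $K$ has degree at most $\dim_KK[a]\leq n$. Its coefficients lie in $D$, because $b$ is integral and $D$ is integrally closed. Thus $D[b]=\sum_{j<n}Db^j$, and $Ib\subseteq A$ gives $I^nD[b]\subseteq A$. Applying Lemma \ref{lem: period}(2) to the $D/I^n$-algebra $D[b]/I^nD[b]$, we obtain $b^{2k}-b^k\in A$. As $k$ does not depend on $a$, we conclude that $f^{2k}-f^k\in\Int_K(A)$.
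\end{proof}

\section{Finitely generated algebras}\label{sec: orders}

In this section $D$ is an ADDB-domain. Finitely generated torsion-free modules over a \Pruf{} domain are projective. If $M$ and $M'$ are finitely generated submodules of a torsion-free module over such a domain, then $M\oplus M'\to M+M'$ splits, so $M\cap M'$ is finitely generated.

Let $\Gamma$ be a finite-dimensional division algebra over $K$, let $F$ and $Z$ be as in Theorem \ref{thm: orders}, and let $n^2=[\Gamma:F]$. Let $\Lambda$ be the set of elements of $\Gamma$ that are integral over $D$. The ring $Z$ is almost Dedekind \cite[Theorem 36.1]{Gilmer} with finite residue fields, so each $\widehat F_Q$ is a local field. We denote its valuation ring by $\widehat Z_Q$.

Suppose that condition (b) holds, and let $\mcO_Q$ be the valuation ring of $\widehat F_Q\otimes_F\Gamma$. We use the following standard facts \cite[\S5 and \S\S12--14]{Reiner}.
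\begin{enumerate}[(F1)]
\item $\mcO_Q$ is the set of elements integral over $\widehat Z_Q$. Since integrality is read off the reduced characteristic polynomial, $\Lambda=\bigcap_Q(\Gamma\cap\mcO_Q)$ is a ring and $\Lambda_Q=\Gamma\cap\mcO_Q$. The latter is a free $Z_Q$-module of rank $n^2$ with completion $\mcO_Q$.
\item The discriminant of $\mcO_Q$ for the reduced trace is $Q^{n(n-1)}\widehat Z_Q$.
\item The residue field of $\mcO_Q$ is commutative. If $n>1$, there are a uniformizer $\Pi$ and a root of unity $\omega$ in $\mcO_Q$ such that $\Pi\omega\Pi^{-1}-\omega$ is a unit. Hence the commutators $xy-yx$ generate the maximal ideal of $\mcO_Q$.
\end{enumerate}

Condition (b) in the next proposition is the classical condition for a valuation on $F$ to extend to $\Gamma$ \cite{Cohn}. The additional point is condition (c).

\begin{Prop}\label{prop: order}
$\Lambda$ is an order in $\Gamma$ if and only if conditions (a), (b) and (c) of Theorem \ref{thm: orders} hold.
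\end{Prop}
\begin{proof}
Assume that $\Lambda$ is an order. We have $Z=\Lambda\cap F$, and $\Lambda/Z$ is a finitely generated torsion-free $D$-module. So $Z$ is a direct summand of $\Lambda$, which proves (a).

By Theorem \ref{thm: conjecture}, $\Int_K(\Lambda)$ is \Pruf{}, so Proposition \ref{prop: maps} applies to $\Lambda$. Let $Q$ be a maximal ideal of $Z$. By Nakayama's lemma, $Q\Lambda$ lies in a maximal ideal $\mfm$ of $\Lambda$, and $\mfm$ contains a nonzero element of $D$. Let $\phi\colon\Gamma\to\Delta$ be the associated map. By density, $\phi(F)$ is central in $\Delta$. The valuation induced on $F$ has center $Q$ on $Z$, so its ring is $Z_Q$. As $\Delta$ is complete, $\phi$ extends to a homomorphism $\widehat F_Q\otimes_F\Gamma\to\Delta$. The source is simple, so this map is injective, and the source has no zero divisors. This proves (b).

Let $n>1$, and let $\mfC$ be the ideal of $\Lambda$ generated by the commutators. If $x_1,\ldots,x_r$ generate $\Lambda$ over $Z$, then the elements $x_h(x_ix_j-x_jx_i)x_l$ generate $\mfC$ over $Z$. Hence $\mfC\cap Z$ is a finitely generated ideal of $Z$. By (F1) and (F3), the $Q$-adic completion of $\mfC$ is the maximal ideal of $\mcO_Q$. So $(\mfC\cap Z)Z_Q=QZ_Q$ for every $Q$. It follows that $\mfC\cap Z$ is nonzero and equal to $\bigcap_QQ=\msJ(Z)$. This proves (c).

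Conversely, assume (a), (b) and (c). By (F1), $\Lambda$ is a ring, and it spans $\Gamma$. By (a), it is enough to show that $\Lambda$ is finitely generated over $Z$. This is clear if $n=1$, so let $n>1$. The ideal $J=\msJ(Z)$ is a nonzero radical ideal contained in each $Q$, so $JZ_Q=QZ_Q$ for each $Q$. For an $n^2$-tuple $\mathbf x=(x_i)$ in $\Lambda$, let $\delta(\mathbf x)=\det(\operatorname{trd}(x_ix_j))\in Z$. By (F1) and (F2), the normalized $Q$-adic value of $\delta(\mathbf x)$ is at least $n(n-1)$, with equality exactly when $\mathbf x$ is a $Z_Q$-basis of $\Lambda_Q$. Such a basis exists in $\Lambda$ for each $Q$. So the elements $\delta(\mathbf x)$ generate the ideal $J^{n(n-1)}$. By (c), finitely many of them suffice. For each $Q$, one of the corresponding tuples is a basis of $\Lambda_Q$. Their entries therefore generate $\Lambda$ over $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: orders}]
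(1) By Theorem \ref{thm: PW}, a finite-dimensional $K$-algebra contains an order $A$ with $\Int_K(A)$ \Pruf{} if and only if its integral elements form an order, and the algebra is then a product of division rings. An element of a finite product is integral if and only if its components are. Now apply Proposition \ref{prop: order} to each factor.

(2) If a noncommutative $A$ exists, then some factor in (1) has $\Gamma\neq F$. By (a) and (c), $\msJ(Z)$ is a nonzero ideal that is finitely generated as a $D$-module. Hence $\msJ(D)=\msJ(Z)\cap D$ is nonzero and finitely generated.

Conversely, let $J=\msJ(D)$ be nonzero and finitely generated, hence invertible. The ring $D/J$ is zero-dimensional, so its invertible module $J/J^2$ is free. By Nakayama's lemma, $J=\pi D$ for some $\pi$. Since $J$ is a radical ideal, $\pi$ is a uniformizer at every maximal ideal $P$. Since $D/\pi D$ has a period, there is an $N$ with $|D/P|\leq N$ for all $P$.

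Fix an odd prime $\ell>N$. We choose a cyclic extension $L_0$ of degree $\ell$ of the prime field $K_0$ of $K$. If $K_0=\F_p$, let $L_0=\F_{p^\ell}$. If $K_0=\Q$, choose $L_0$ so that every prime $p\leq N$ is inert in it, which is possible by the Grunwald--Wang theorem \cite[Chapter X]{AT}. The degree of $D/P$ over its prime field is less than $\ell$. So, for every $P$, the algebra $\widehat K_P\otimes_{K_0}L_0$ is the unramified field extension of $\widehat K_P$ of degree $\ell$. In particular, $L=K\otimes_{K_0}L_0$ is a cyclic extension of $K$ of degree $\ell$. Let $\tau$ generate its Galois group, and let $\Gamma$ be the cyclic algebra $(L/K,\tau,\pi)$.

A uniformizer is not a norm from a proper unramified extension. Hence $\widehat K_P\otimes_K\Gamma$ is not split, and since its degree is prime, it is a division ring. So $\Gamma$ is a noncommutative division ring that satisfies (a), (b) and (c) with $Z=D$, and (1) provides the required order.
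\end{proof}

\section{Examples}\label{sec: examples}

The first example shows that the degree bound in Theorem \ref{thm: conjecture} cannot be dropped, even for integral algebras. It also shows that the closure conditions in Theorem \ref{thm: main} cannot be weakened to integral closedness.

\begin{Ex}\label{ex: sharp}
Let $D=\Z_{(p)}$, and let $\oD$ be its integral closure in $\overline\Q$. Put
$$A_1=D+pD[Y]\qquad\text{and}\qquad A_2=D+p\oD.$$
In both rings, $(a^p-a)^{j+1}\in p^jA_i$ for all $a\in A_i$ and $j\geq1$, so both are residually bounded. The domain $A_1$ is integrally closed, because $D[Y]$ is integrally closed and $\F_p$ is integrally closed in $\F_p[Y]$. However, $Y\in A_1^\circ\setminus A_1$, so $\Int_\Q(A_1)$ is not \Pruf{}.

Next, a polynomial $g\in\Q[Y]$ maps $\oD$ into $A_2$ if and only if $g\in A_1$. Indeed, the residue fields of $\oD$ are infinite, so $g(\oD)\subseteq\oD$ forces $g\in D[Y]$. If $g(\oD)\subseteq A_2$, then the reduction of $g$ maps $\overline{\F}_p$ into $\F_p$ and is therefore constant. The converse is clear. It follows that
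$$\Int_\Q(A_2)=\{f\in\Q[X]\mid f(c+pY)\in A_1\text{ for all }c\in D\}.$$
This is an intersection of integrally closed domains, so it is integrally closed. Taking $c=0$ shows that it lies in the polynomial ring $D[X/p]$, so it is not \Pruf{}.
\end{Ex}

The second example is an ADDB-domain whose Jacobson radical is nonzero but not finitely generated. Over it, every finitely generated $A$ with $\Int_K(A)$ \Pruf{} is commutative by Theorem \ref{thm: orders}(2), although the commutativity statement of Theorem \ref{thm: PW} does not apply.

\begin{Ex}
Let $v$ be the valuation on $\Q_p(\sqrt p)$ with $v(p)=1$. Choose $\alpha_\infty\in\Z_p$ transcendental over $\Q$, and put $\alpha_n=\alpha_\infty+p^n\sqrt p$ for $n\geq1$. The set $\Omega=\{\alpha_n\mid1\leq n\leq\infty\}$ is compact and consists of transcendental elements. So every nonzero $x\in K=\Q(Y)$ has bounded valuation on $\Omega$. Let
$$D=\{x\in K\mid v(x(\alpha))\geq0\text{ for all }\alpha\in\Omega\}.$$
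Then $K=D[1/p]$, and the evaluation maps at the points of $\Omega$ satisfy Theorem \ref{thm: main}(iv) for $A=D$. Hence $\Int(D)$ is \Pruf{}, and $D$ is an ADDB-domain.

Each $\alpha\in\Omega$ gives a maximal ideal $\{x\in D\mid v(x(\alpha))>0\}$. If $x$ lies in all of them, then $1+xD$ consists of units. So $\msJ(D)$ is the intersection of these ideals, and it contains $p$. Any $x\in\msJ(D)$ has $x(\alpha_\infty)\in p\Z_p$, so $v(x(\alpha_n))\geq1$ for all large $n$. If $\msJ(D)$ were finitely generated, there would be a finite $n$ with $v(x(\alpha_n))\geq1$ for all $x\in\msJ(D)$.

Choose $c\in\Z$ with $c\equiv\alpha_\infty\pmod{p^{n+1}}$, and put $y=(Y-c)/p^n$. Then $v(y(\alpha_m))$ is negative for $m<n$, equal to $1/2$ for $m=n$, and at least $1$ for $m>n$. So $x=y/(1+y^2)$ lies in $\msJ(D)$ and has $v(x(\alpha_n))=1/2$. Thus $\msJ(D)$ is not finitely generated.
\end{Ex}

\end{document}
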